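\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumitem}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dN}{\mathbb{N}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dE}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Lyapunov exponents of piecewise deterministic Markov processes in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider random switching between two dissipative vector fields on $\dR^d$, for large $d$. The fields are arbitrary, subject to bounds that do not involve $d$ and to a nonvanishing difference. We add to both the same Gaussian vector field, which is frozen in time and may be arbitrarily small. The only dynamical noise is thus one two-valued signal. We prove that, with high probability, for all jump rates between two fixed positive bounds and all invariant measures, the macroscopic Lyapunov spectrum is given by the singular values of the linearized flow at time $T$, up to an error $O(\log^2T/\sqrt T)$ that does not depend on $d$. The limits of long time and of large dimension therefore commute. As an application, the nonlinear May--Wigner model with weak damping and an arbitrarily small on--off input is extensively chaotic: from every initial condition, a positive proportion of its Lyapunov exponents is positive.
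\end{abstract}

\section{Introduction}

Piecewise deterministic Markov processes (PDMPs), which go back to Davis \cite{Davis}, follow a differential equation between random jumps. In many models of gene networks, neurons or ecosystems, a process with finitely many values selects the vector field to be followed. For this class, Bakhtin and Hurth \cite{BH} and Bena\"im, Le Borgne, Malrieu and Zitt \cite{BLMZ} showed that a bracket condition at an accessible point gives a unique invariant measure. The second paper also proves exponential convergence in total variation. These arguments depend on the dimension $d$ in an essential way, since the position cannot have a density before $d$ jumps have occurred. The dimension-free estimates of \cite{BLMZq,CH} require the flows to contract, at least on average.

Here we study the long time behaviour when $d$ is large and no contraction is assumed. We ask how many directions are expanded, and at what rates. Large random systems are expected to be \emph{extensively chaotic}, that is, to have a number of positive Lyapunov exponents proportional to $d$. This notion goes back to Ruelle \cite{Ruelle}. It was predicted for random neural networks by Sompolinsky, Crisanti and Sommers \cite{SCS} and observed numerically in \cite{EWA}. Mean-field theory is rigorous on bounded time intervals (see e.g.\ \cite{BG}), but a Lyapunov exponent is a limit in time at fixed $d$. The recent computations of the spectrum by Clark \cite{Clark} and by Wang and Dai \cite{WD} assume an exchange of limits, as their authors point out. Finite time growth only gives upper bounds for free, because what is expanded during one period may be contracted during the next. We show that one switching signal rules out such cancellations in a typical system.

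Rigorous lower bounds are known for the top exponent of several randomly forced or randomly split systems \cite{BXY,BBP,AMM}, lately including the two-dimensional stochastic Navier--Stokes equations \cite{NS1,NS2}. For the whole spectrum, the closest results are those of Ledrappier and Young \cite{LY} and their quantitative successors \cite{AFGQ,BDQ}. There, every matrix of a product receives a fresh absolutely continuous perturbation, which glues consecutive blocks together. We borrow this gluing idea. In our setting, however, the fresh noise consists of a few real numbers per unit of time, while the Jacobian has $d^2$ entries. We also borrow from Kaloshin and Hunt \cite{KH} the idea of changing the Jacobian along a discretized orbit without moving the orbit, and we use Gaussian conditioning along an iteration as in \cite{Bol}.

The process is defined as follows. Let $E=\{0,1\}$ and
\[
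F^i=G^i+g,\qquad i\in E,
\]
where $G^0,G^1$ are smooth deterministic vector fields on $\dR^d$ and $g$ is a centred Gaussian field with covariance
\begin{equation}\label{eq:cov}
\dE\,[g_a(x)g_{a'}(y)]=\frac{\delta_{aa'}}{d}\int_0^\infty e^{-s|x-y|^2/2}\,\nu(ds).
\end{equation}
The field $g$ is drawn once and for all. The Markov process $(X_t,Y_t)$ on $\dR^d\times E$ then has generator
\[
\mathcal{L}f(x,i)=\langle F^i(x),\nabla f(x,i)\rangle+\lambda(x,i)\big(f(x,1-i)-f(x,i)\big).
\]
We write $\|A\|$ for the operator norm, $\|A\|_{\HS}$ for the Hilbert--Schmidt norm and $\|A\|_2=d^{-1/2}\|A\|_{\HS}$. All our assumptions are expressed with one constant $L\geq1$:
\begin{enumerate}[label={\bfseries(\roman*)}]
\item $|G^i(0)|\leq L$, $\|DG^i(x)\|\leq L$, $\langle G^i(x),x\rangle\leq L-|x|^2/L$, and $\|DG^i(x)-DG^i(y)\|_2\leq L|x-y|$;
\item the difference $V=G^1-G^0$ satisfies $|V(x)|\geq1/L$, and the maps $x\mapsto DV(x)$ (in operator norm) and $x\mapsto DG^0(x)V(x)$ are $L$-Lipschitz;
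\item $\int(1+s^3)\,\nu(ds)\leq L$, and $\nu([4^n,4^{n+1}))\geq e^{-n^2}/L$ for all integers $n\geq0$;
\item $\lambda$ is Borel with values in $[1/L,L]$. Such rates are called \emph{admissible}; they may depend on $g$.
\end{enumerate}
Assumption (iii) holds, for some $L$, for the Mat\'ern fields $\nu(ds)=\delta s^{-\beta-1}e^{-1/s}ds$ with $\beta>3$, and for the $C^\infty$ fields given by $\nu(ds)=\delta s^{-1}e^{-(\log s)^2/4}ds$. The amplitude $\delta>0$ is arbitrary.

Section~\ref{sec:basic} collects the basic properties of the process. Section~\ref{sec:main} states the main results: every subspace of dimension proportional to $d$ grows at almost the largest possible rate (Theorem~\ref{th:growth}), so the Lyapunov spectrum of every invariant measure can be read at a time that does not depend on $d$ (Theorem~\ref{th:spectrum}). In Section~\ref{sec:ex} we apply this to the nonlinear May--Wigner model. We identify the upper edge of its spectrum (Theorem~\ref{th:edge}) and prove extensive chaos (Theorem~\ref{th:chaos}). The proof of Theorem~\ref{th:growth} occupies Sections~\ref{sec:isol} and~\ref{sec:proof}.

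\begin{rem}[What is not proved]
We need $V\neq0$, so a single autonomous field is not covered. Assumption (iii) asks for some roughness at every scale and excludes analytic fields. Chaos is obtained for weak damping, and not up to the May--Wigner threshold. Finally, our results hold for all invariant measures, but we do not prove that there is only one.
\end{rem}

\section{Construction and basic properties}\label{sec:basic}

Constants $C,c>0$ depend only on $L$ and may change from line to line. An event concerning $g$ holds \emph{with high probability} if its probability tends to $1$ as $d\to\infty$, the other numerical parameters being fixed. Once $g$ is fixed, $\dP_{x,i}$ and $\dP_\pi$ denote laws of the process. A \emph{Ginibre matrix} is a $d\times d$ matrix with independent $\mathcal N(0,1/d)$ entries.

\subsection{An absorbing ball}

\begin{lem}[Bounds on the field]\label{lem:bounds}
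If $\int(1+s^3)\,d\nu\leq A$, then with probability at least $1-e^{-d}$,
\[
|g(x)|+\|Dg(x)\|+\|D^2g(x)\|\leq C(A)\sqrt{\log(2+|x|)}\qquad\text{for all }x\in\dR^d.
\]
\end{lem}
\begin{proof}
On the ball of radius $2^j$, $j\geq1$, each of the three norms is the supremum of a Gaussian process indexed by this ball and at most three unit spheres. Its standard deviation is at most $C(A)/\sqrt d$, and its canonical distance is at most $C(A)/\sqrt d$ times the Euclidean one. Covering numbers at Euclidean radius $\varepsilon\leq1$ are at most $(C2^j/\varepsilon)^{4d}$. By the inequalities of Dudley and Borell \cite{AT}, the supremum exceeds $C(A)\sqrt j$ with probability at most $e^{-3jd}$. Sum over $j$.
\end{proof}

Call this event $\Omega_0$. By (i), there are $R,K\geq1$, depending only on $L$, such that the following holds on $\Omega_0$. The closed ball $M=B(0,R)$ is positively invariant under both flows, and every trajectory enters it in a time bounded in terms of its starting point. On $M'=B(0,R+1)$,
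\[
|G^i|+|g|\leq K,\qquad \|DG^i\|+\|Dg\|\leq K,\qquad \|D^2g\|\leq K.
\]
All invariant probability measures are carried by $M\times E$. When the rates are continuous there is at least one, by the argument of \cite[Section 2]{BLMZ}.

A \emph{signal} is a c\`adl\`ag map $\omega:[0,T]\to E$. Let $\Phi^\omega_t$ be the flow of $\dot x=F^{\omega(t)}(x)$, so that $X_t=\Phi^Y_t(X_0)$. Let $\mm_T$ be the measure on signals which, for each initial value and each number $q$ of jumps, is $L^q$ times Lebesgue measure on the ordered jump times. Its mass is $2e^{LT}$. Under $\dP_{x,i}$, the event of having exactly $q$ jumps in $[0,T]$, at given times, has density between $L^{-q}e^{-LT}$ and $L^q$. In particular,
\begin{equation}\label{eq:dom}
\dP_{x,i}\big[Y|_{[0,T]}\in\cdot\,\big]\leq\mm_T\qquad\text{for all admissible rates and all }(x,i).
\end{equation}

\subsection{Volumes and exponents}

Let $s_1(A)\geq s_2(A)\geq\cdots$ be the singular values of $A$. For a subspace $H$ of dimension $k$, with orthonormal frame $W$ (a $d\times k$ matrix), set
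\[
v(A,H)=\frac1k\sum_{j\leq k}\log s_j(AW),\qquad v_k(A)=\frac1k\sum_{j\leq k}\log s_j(A),\qquad \Delta(A,H)=v_k(A)-v(A,H).
\]
Then $v_k(A)=\max_Hv(A,H)$, so $\Delta\geq0$, and $v(A'A,H)=v(A',AH)+v(A,H)$. If $\|A^{\pm1}\|,\|A'^{\pm1}\|\leq e^a$, Mirsky's inequality for singular values gives
\begin{equation}\label{eq:lip}
|v(A,H)-v(A',H')|\leq e^a\sqrt{d/k}\,\|A-A'\|_2+e^{2a}\|W-W'\|.
\end{equation}
The same bound, without the last term, holds for $|v_k(A)-v_k(A')|$.

Let $J_t=D\Phi^Y_t(X_0)$ be the linearized flow, the signal being held fixed. For an invariant probability measure $\pi$, subadditivity allows us to define
\[
\Lambda_k(\pi)=\lim_{t\to\infty}\frac1t\dE_\pi[v_k(J_t)]=\inf_{t>0}\frac1t\dE_\pi[v_k(J_t)].
\]
If $\pi$ is ergodic, $\Lambda_k(\pi)$ is the mean of the $k$ largest Lyapunov exponents $\lim_t t^{-1}\log s_j(J_t)$.

\subsection{Euler polygons}\label{sec:polygon}

Let $T$ and $1/h$ be integers. The \emph{polygon} of a signal $\omega$ issued from $\tilde x$ is the path $z$, constant on each interval $[qh,(q+1)h)$, defined by
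\[
z(0)=\tilde x,\qquad z((q+1)h)=z(qh)+\int_{qh}^{(q+1)h}F^{\omega(s)}(z(qh))\,ds.
\]
Fix $m$ signals and their polygons issued from $\tilde x$. Let $\cG$ be the $\sigma$-field generated by the values of $g$ at their vertices. Let $P$ be the orthogonal projection onto the orthogonal complement of the linear span of the vertices. Its corank is at most $m(T/h+1)$, whatever $d$ is.

Suppose that $\Omega_0$ holds, $x\in M$, $|x-\tilde x|\leq h$, and $h\leq e^{-CT}$ with $C$ large. By Gronwall's lemma, (i) and the bound on the corank, for $d$ large and $s\leq T$,
\begin{equation}\label{eq:poly}
|\Phi^\omega_s(x)-z(s)|+\big\|DF^{\omega(s)}(\Phi^\omega_s(x))-DG^{\omega(s)}(z(s))-Dg(z(s))P\big\|_2\leq he^{CT}.
\end{equation}
We use this together with Duhamel's formula. If the coefficients of two linear equations have norm at most $K+1$ and differ by at most $\varepsilon$ for $\|\cdot\|_2$, their propagators on $[0,T]$ differ by at most $\varepsilon e^{CT}$ for $\|\cdot\|_2$.

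Write $\kappa_\nu(z)=\int s\,e^{-s|z|^2/2}\,\nu(ds)$.

\begin{lem}[Jacobians along polygons]\label{lem:cond}
Let $\nu=\nu'+\nu''$, and let $g=g'+g''$ be the corresponding sum of independent fields. Given $\cG$, the families $(Dg'(z)P)_z$ and $(Dg''(z)P)_z$, indexed by the vertices, are independent. The first is distributed as $(\Gamma(z)P)_z$, where the entries of $\Gamma$ are independent centred Gaussian processes with covariance $\kappa_{\nu'}(z-z')/d$. The same holds for the second, with $\nu''$.
\end{lem}
\begin{proof}
Each vertex is a function of values of $g$ that have already been revealed. By induction, conditioning on $\cG$ is therefore the same as freezing the vertices and conditioning on the values of $g$ at these deterministic points. Let $w,w'$ be orthogonal to all vertices. Differentiating \eqref{eq:cov} shows that $\partial_wg'_a(z)$ is uncorrelated with $g'_a(z')$, and that its covariance with $\partial_{w'}g'_a(z')$ is $\langle w,w'\rangle\kappa_{\nu'}(z-z')/d$. The same holds for $g''$. Hence the conditioning does not affect these derivatives.
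\end{proof}

\section{Volume growth and Lyapunov exponents}\label{sec:main}

\begin{thm}[Every large subspace grows at the maximal rate]\label{th:growth}
There is a constant $C$, depending only on $L$, such that for every integer $T\geq2$ and every $u\in(0,1]$ the following holds with high probability. For all admissible rates, all $(x,i)\in M\times E$ and all subspaces $H$ of dimension at least $ud$,
\[
\dP_{x,i}\Big[\Delta(J_T,H)>C\sqrt T\log^2(T/u)\Big]\leq\frac2T.
\]
\end{thm}

The order of the quantifiers matters: $x$ and $H$ may depend on $g$. This is what allows the estimate to be iterated forever. The proof goes as follows. A bad pair $(x,H)$ would be bad for many signals. A bracket condition of rank two forces most signals to visit a point of their own, which the others avoid. Near these points the small scales of $g$ supply independent matrices, so the failures are independent events. Each has probability $e^{-c(T,u)d^2}$, and the number of relevant pairs $(x,H)$ is $e^{C(T,u)d^2}$. With enough signals, no bad pair remains.

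\begin{thm}[The spectrum is read at a finite time]\label{th:spectrum}
Let $\varepsilon=C\log^2(T/u)/\sqrt T$, for a suitable $C$ depending only on $L$. With high probability, the following holds for all admissible rates and all $k\geq ud$.
\begin{enumerate}[label={\bfseries(\alph*)}]
\item For every invariant probability measure $\pi$,
\[
\frac1T\dE_\pi[v_k(J_T)]-\varepsilon\leq\Lambda_k(\pi)\leq\frac1T\dE_\pi[v_k(J_T)].
\]
\item Let $M_0\subset M$ be a positively invariant ball that every trajectory enters in a time bounded in terms of its starting point. From every initial condition in $\dR^d\times E$, almost surely,
\[
\liminf_{t\to\infty}\frac1tv_k(J_t)\geq\inf_{(y,j)\in M_0\times E}\frac1T\dE_{y,j}[v_k(J_T)]-\varepsilon.
\]
\end{enumerate}
\end{thm}
\begin{proof}
Since $\Delta(J_T,H)\leq2KT$, Theorem~\ref{th:growth} gives $\dE_{x,i}[\Delta(J_T,H)]\leq T\varepsilon$ for all $(x,i)\in M\times E$ and all $H$ of dimension $k$. Start in $M$, fix $H$, and set $\xi_q=v(J_{(q+1)T}J_{qT}^{-1},J_{qT}H)$. Then $v_k(J_{NT})\geq\sum_{q<N}\xi_q$. The subspace $J_{qT}H$ is known at time $qT$, so the Markov property gives
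\[
\dE[\xi_q\mid\cF_{qT}]\geq\dE_{X_{qT},Y_{qT}}[v_k(J_T)]-T\varepsilon,
\]
where $(\cF_t)$ is the natural filtration. Taking expectations under $\dP_\pi$ proves the lower bound in (a). The upper bound is subadditivity. For (b), restart the process once it is in $M_0$ and apply the strong law for martingales to the bounded variables $\xi_q$.
\end{proof}

\begin{rem}[Exchange of limits]
Take $u=T^{-1/2}$, and use $|v_k(J_t)|\leq Kt$ when $k<ud$. With high probability,
\[
\sup_{\lambda,\pi}\ \max_{1\leq k\leq d}\ \frac kd\,\Big|\Lambda_k(\pi)-\frac1T\dE_\pi[v_k(J_T)]\Big|\leq C\,\frac{\log^2T}{\sqrt T}.
\]
Thus the profile of partial sums of the exponents can be computed by letting $d\to\infty$ first and $T\to\infty$ afterwards.
\end{rem}

\section{Examples}\label{sec:ex}

\subsection{The nonlinear May--Wigner model}

Let $\mu>0$ and $b\in\dR^d\setminus\{0\}$, and consider
\begin{equation}\label{eq:may}
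\dot X_t=-\mu X_t+g(X_t)+Y_t\,b.
\end{equation}
Assumptions (i) and (ii) hold with $L$ depending on $\mu$ and $|b|$. For $b=0$, this is the nonlinear version of May's model \cite{May} studied by Fyodorov and Khoruzhenko \cite{FK}, taken here with independent components. They show that the mean number of equilibria is exponential in $d$ below a critical damping, which is $\sqrt{\kappa(0)}$ in our notation, where $\kappa=\kappa_\nu$. Counting equilibria does not tell us where the trajectories go.

For a path $z:[0,T]\to\dR^d$, set
\[
\Theta_T[z]=1+\sum_{j\geq1}\int_{0<s_1<\dots<s_j<T}\int_{0<t_1<\dots<t_j<T}\ \prod_{l=1}^j\kappa\big(z(s_l)-z(t_l)\big)\,ds\,dt.
\]
This is the value at $(T,T)$ of the solution of $\partial_s\partial_t\Theta=\kappa(z(s)-z(t))\Theta$ that equals $1$ on the axes. It is the linear stability equation of \cite{SCS}, which becomes their Schr\"odinger problem when $\kappa(z(s)-z(t))$ depends only on $s-t$. Note that $0\leq\log\Theta_T\leq CT$.

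\begin{thm}[Upper edge of the spectrum]\label{th:edge}
Let $T\geq C$ be an integer and $k=\lceil d/T^4\rceil$. With high probability, for all admissible rates and all invariant probability measures $\pi$ of \eqref{eq:may},
\[
\Big|\Lambda_k(\pi)+\mu-\frac1{2T}\dE_\pi\big[\log\Theta_T[X]\big]\Big|\leq C\,\frac{\log^2T}{\sqrt T}.
\]
\end{thm}

\begin{thm}[Extensive chaos]\label{th:chaos}
There are $\mu_0,c_\nu>0$, depending only on $\nu$, with the following property. Fix $\mu\in(0,\mu_0]$, the value $|b|\in(0,1]$, and $L$ such that \emph{(i)--(iii)} hold. There is $\alpha>0$ such that, with high probability, for all admissible rates and every initial condition,
\[
\liminf_{t\to\infty}\frac1t\log s_{\lceil\alpha d\rceil}(J_t)\geq\frac{c_\nu}{\sqrt{\log(1/\mu)}}\qquad\text{almost surely.}
\]
In particular every ergodic measure has at least $\alpha d$ Lyapunov exponents above this bound.
\end{thm}

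The proportion $\alpha$ depends on $|b|$ and $L$, but $\mu_0$ and the lower bound do not. Some smallness of $\mu$ is necessary: for large $\mu$, Lemma~\ref{lem:bounds} shows that both flows contract on the unit ball, which is absorbing. Both theorems rest on a finite time computation.

\begin{lem}[Singular values at time $T$]\label{lem:free}
Let $T\geq C$ be an integer and $k=\lceil d/T^4\rceil$. With high probability, all signals outside a set of $\mm_T$-measure at most $1/T$ satisfy
\[
\Big|v_k(D\Phi^\omega_T(x))+\mu T-\tfrac12\log\Theta_T[\Phi^\omega_\cdot(x)]\Big|\leq C\log T\qquad\text{for all }x\in M.
\]
\end{lem}
\begin{proof}
Fix a signal, a point $\tilde x$ in an $h$-net of $M$, and the corresponding polygon $z$. Let $N$ be the propagator of $Dg(z(s))P$ on $[0,T]$, and let $\Theta=\Theta_T[z]$. Choose $h$ small, depending on $T$. By \eqref{eq:lip}, \eqref{eq:poly} and the Lipschitz continuity of $\kappa$, on $\Omega_0$ the quantity to be bounded is within $1$ of $|v_k(N)-\frac12\log\Theta|$ whenever $|x-\tilde x|\leq h$. We claim that, given $\cG$, the event
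\begin{equation}\label{eq:claim}
\sup_s\|Dg(z(s))P\|\leq K\quad\text{and}\quad|v_k(N)-\tfrac12\log\Theta|>C\log T
\end{equation}
has probability at most $e^{-c_Td^2}$ for large $d$, with $c_T>0$. The net has at most $(C/h)^d$ points, so the lemma follows from this claim, Fubini's theorem in $\omega$ and Markov's inequality.

By Lemma~\ref{lem:cond}, we may replace $Dg(z(s))$ by $\sum_pa_p(s)\Gamma_p$. Here the $\Gamma_p$ are $T/h$ independent Ginibre matrices and $\sum_pa_p(s)a_p(t)=\kappa(z(s)-z(t))$. As $d\to\infty$, the $\Gamma_pP$ have bounded norms with high probability and converge in $*$-distribution to free circular elements $\mathsf c_p$ \cite{Voi,HP}. Put $\mathsf c(s)=\sum_pa_p(s)\mathsf c_p$. Then $N$ converges in $*$-distribution to
\[
\mathsf n=\sum_{j\geq0}\mathsf n_j,\qquad\mathsf n_j=\int_{s_1<\dots<s_j}\mathsf c(s_j)\cdots\mathsf c(s_1)\,ds.
\]
The words in the $\mathsf c_p$ without adjoints are orthonormal for the trace. Hence $\|\mathsf n\|_2^2=\Theta$ (compare \cite{CT}) and $\|\mathsf n_j\|_2\leq(CT)^j/j!$. Words of length $j$ lie in the $j$-th Wigner chaos, where the Haagerup--Bo\.zejko inequality $\|\mathsf n_j\|\leq(j+1)\|\mathsf n_j\|_2$ holds \cite{BS}. Cutting the series at $j=CT$ and using the Cauchy--Schwarz inequality, we get $\|\mathsf n\|^2\leq CT^3\Theta$.

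The spectral measure of $\mathsf n^*\mathsf n$ thus has mean $\Theta$ and is supported in $[0,CT^3\Theta]$. For $T$ large, it gives $[\Theta/2,\infty)$ a mass at least $1/(2CT^3)\geq2T^{-4}$. Therefore, with conditional probability tending to one,
\[
\log(\Theta/4)\leq2\log s_k(N)\leq2v_k(N)\leq\log\big(\tfrac dk\|N\|_2^2\big)\leq\log(2T^4\Theta),
\]
where the third inequality is concavity. The convergence is uniform in the coefficients $a_p$, which range in a compact set, as one sees by extracting subsequences.

Consider now the set where all the matrices $\sum_pa_p(s)\Gamma_pP$ have norm at most $K+3\sqrt{\kappa(0)}$. Its probability tends to one. On it, by \eqref{eq:lip} and Duhamel's formula, $v_k(N)$ is a $C_T/d$-Lipschitz function of the standard Gaussian entries of the $\sqrt d\,\Gamma_p$. A Lipschitz extension of this function has its median within $C\log T$ of $\frac12\log\Theta$. Gaussian concentration gives the claim about \eqref{eq:claim}.
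\end{proof}

By \eqref{eq:dom}, the exceptional signals contribute at most $C$ to an expectation. So, for all admissible rates and all $(x,i)\in M\times E$,
\begin{equation}\label{eq:finite}
\Big|\frac1T\dE_{x,i}[v_k(J_T)]+\mu-\frac1{2T}\dE_{x,i}\big[\log\Theta_T[X]\big]\Big|\leq C\,\frac{\log T}T.
\end{equation}
With Theorem~\ref{th:spectrum}(a) for $u=T^{-4}$, this proves Theorem~\ref{th:edge}.

\begin{proof}[Proof of Theorem~\ref{th:chaos}]
Let $\mu\leq1/2$ and $S=A\sqrt{\log(1/\mu)}$. If $A$ is large enough, depending only on $\nu$, Lemma~\ref{lem:bounds} gives $S\geq1$ and
\[
|g(x)|+|b|\leq\tfrac12\max(\mu|x|,S)\qquad\text{for all }x.
\]
The ball $M_0=B(0,S/\mu)$ is then positively invariant and absorbing, and the speed in it is at most $2S$. Increasing $R$ if needed, we may assume that $M_0\subset M$.

The function $\kappa$ is positive, and $\kappa(z)\geq\kappa_0=e^{-2}\nu([1,4))$ for $|z|\leq1$. Cut $[0,T]$ into blocks of length $1/(2S)$. In the series for $\Theta_T$, keep only the configurations in which $s_l$ and $t_l$ share a block, with different blocks for different $l$. For every trajectory in $M_0$ this gives
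\[
\Theta_T[X]\geq\Big(1+\frac{\kappa_0}{4S^2}\Big)^{\lfloor2ST\rfloor},\qquad\text{hence}\qquad\frac{\log\Theta_T[X]}{2T}\geq4\chi,\quad\chi=\frac{c_\nu}{\sqrt{\log(1/\mu)}},
\]
for a suitable $c_\nu$. Choose $\mu_0$ so that $\mu\leq\chi$ whenever $\mu\leq\mu_0$. Then choose $T$ so large that the errors in \eqref{eq:finite} and in Theorem~\ref{th:spectrum}, with $u=T^{-4}$, add up to at most $\chi$. Theorem~\ref{th:spectrum}(b) yields $\liminf t^{-1}v_k(J_t)\geq2\chi$. For $j\leq k$ we also have
\[
k\,v_k(J_t)\leq(j-1)Kt+k\max(\log s_j(J_t),0)+O(1).
\]
Take $j=\lceil\alpha d\rceil$ with $\alpha=\chi/(KT^4)$, so that $(j-1)K\leq\chi k$.
\end{proof}

\subsection{Neural networks}

Let $G^i(x)=-x+d^{-1/2}A\tanh(\sqrt d\,x)+i\,b$, where $\tanh$ acts on each coordinate. This is the network of \cite{SCS} in rescaled variables, with an on--off input. Suppose that $\|A\|$, $1/|b|$ and $\sqrt d\max_a|b_a|$ are bounded independently of $d$. Then (i) and (ii) hold; this is the reason for using $\|\cdot\|_2$ in (i). Theorem~\ref{th:spectrum} applies to every such matrix $A$, deterministic or independent of $g$. The exchange of limits is thus valid for the stationary network, once it is perturbed by $g$ and by the input, however small these are.

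\subsection{The perturbation cannot be dropped}

Let $G^i(x)=-x+\frac12\mathsf Sx+i\,b$, where $\mathsf S$ is the nilpotent shift of $\dR^d$, and take $g=0$. All Lyapunov exponents equal $-1$. The matrix $J_T=e^{-T}e^{T\mathsf S/2}$ is Toeplitz. By the Avram--Parter theorem, its singular values are asymptotically distributed as $e^{-T+T\cos(\theta)/2}$ with $\theta$ uniform. So $T^{-1}v_{\lceil d/2\rceil}(J_T)\to-1+1/\pi$ as $d\to\infty$, for every $T$, and the conclusion of Theorem~\ref{th:spectrum} fails.

\section{Isolated points --- a bracket condition of rank two}\label{sec:isol}

In \cite{BH,BLMZ}, brackets of rank $d$ give a density. We only need a position that avoids a given curve. Rank two is enough for this, and it can be obtained uniformly in $d$.

\subsection{The first bracket}

Since $F^1-F^0=V$, the bracket $B=DF^i\,V-DV\,F^i$ does not depend on $i$. Let $\beta(y)=\dist(B(y),\dR V(y))$. On $\Omega_0$, the maps $V$, $B$ and $\beta$ are bounded by $C$ and $C$-Lipschitz on $M'$.

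\begin{lem}[Uniform bracket condition]\label{lem:bracket}
There are $c_0,\sigma_0>0$, depending only on $L$, such that for each $\sigma\in(0,\sigma_0]$, with high probability,
\[
\max\big(\beta(y),\beta(y+\sigma V(y))\big)\geq c_0\sigma\qquad\text{for all }y\in B(0,R+1/2).
\]
\end{lem}
\begin{proof}
Fix $y$ and let $y'=y+\sigma V(y)$. Up to a deterministic term, $B(y)=Dg(y)V(y)-DV(y)g(y)$. Given $g(y)$, the coordinates of $Dg(y)V(y)$ are independent Gaussian variables with a common variance at least $c/d$. Hence $\dP[\beta(y)\leq t]\leq(Ct)^{d-1}$.

Now condition on $(g(y),Dg(y))$. On $\Omega_0$, replacing $g(y')$ by $g(y)+Dg(y)(y'-y)$ changes $B(y')$ by at most $C\sigma^2$. The only remaining randomness is then in $Dg(y')V(y')$. Its coordinates are independent, with a common variance at least $c\sigma^2/d$. To see this, represent the field with covariance $e^{-s|x-x'|^2/2}$ as
\[
e^{-s|z|^2/2}\sum_{j\geq0}\frac{s^{j/2}}{\sqrt{j!}}\langle\xi_j,z^{\otimes j}\rangle,\qquad z=x-y,
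\]
with independent standard Gaussian tensors $\xi_j$. The value and the gradient at $y$ involve only $\xi_0$ and $\xi_1$. The term $j=2$ gives the derivative in a direction $w$ the variance
\[
\tfrac12s^2e^{-s|z|^2}\,\big|w\otimes z+z\otimes w-s\langle z,w\rangle z\otimes z\big|^2,
\]
which is at least $c|w|^2|z|^2$ for $s\in[1,4]$ and $|z|$ small. Integrate over $s$, and use (ii) and (iii). We conclude that
\[
\dP\big[\Omega_0,\ \beta(y)\leq2c_0\sigma,\ \beta(y')\leq2c_0\sigma\big]\leq(Cc_0\sigma)^{d-1}\big(C(c_0+\sigma)\big)^{d-1}.
\]
It is enough to exclude this event for $y$ in a net of mesh $c_0\sigma/C$, which has at most $(C/(c_0\sigma))^d$ points. The union bound is $(C/(c_0\sigma))(C(c_0+\sigma))^{d-1}$. It tends to $0$ if $c_0$ and $\sigma_0$ are small.
\end{proof}

\begin{prop}[A two-dimensional component]\label{prop:two}
There are $p>0$ and $\ell>0$, depending only on $L$, with $1/\ell\in\dN$ and $e^{2\ell(K+1)}\leq3/2$, such that the following holds with high probability. To each $(x,i)\in M\times E$ one can attach measurably a set $\mathcal A_{x,i}$ of signals on $[0,\ell]$ such that, for all admissible rates, all $y\in\dR^d$ and all $\rho>0$,
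\[
\dP_{x,i}[Y\in\mathcal A_{x,i}]\geq p,\qquad\dP_{x,i}\big[Y\in\mathcal A_{x,i},\ |X_\ell-y|\leq\rho\big]\leq C\rho^2.
\]
\end{prop}
\begin{proof}
Until the last paragraph, the constants do not depend on $\ell$, which is taken small. We apply Lemma~\ref{lem:bracket} with $\sigma=\ell/4$, and we use signals with exactly three jumps $s_0<\ell/2\leq s_1<s_2$.

If the signal spends a time $a$ in state $1$ before $\ell/2$, then
\[
X_{\ell/2}=x+\tfrac\ell2F^0(x)+aV(x)+O(\ell^2).
\]
The values $a=\ell/8$ and $a=3\ell/8$ can both be obtained with one jump. Up to $O(\ell^2)$, they lead to two points of the form $y_0$ and $y_0+\sigma V(y_0)$. So there is an interval $I_0\subset(0,\ell/2)$ of length $\ell^2$ such that $\beta(X_{\ell/2})\geq c_0\ell/8$ for $s_0\in I_0$. Put $\ell'=\ell/2+\ell^2$, $I_1=\ell/2+[0,\ell^4]$ and $I_2=\ell'-[0,\ell^4]$. Let $\mathcal A_{x,i}$ be the set of signals with $(s_0,s_1,s_2)\in I_0\times I_1\times I_2$.

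Fix $s_0$, let $\xi=X_{\ell/2}$, and let $J(t,s)$ be the linearized flow from $s$ to $t$. We have $\partial X_{\ell'}/\partial s_j=\pm J(\ell',s_j)V(X_{s_j})$ for $j=1,2$. Differentiating in $s$ shows that
\[
J(\ell',s)V(X_s)=V(X_{\ell'})+\int_s^{\ell'}J(\ell',t)B(X_t)\,dt.
\]
On $I_1\times I_2$ we have $V(X_{\ell'})=w+O(\ell^4)$, for a fixed vector $w=V(\xi)+O(\ell^2)$. Up to fixed signs and to $O(\ell^4)$, the two partial derivatives are therefore $w+\ell^2B(\xi)$ and $w$. Since $\dist(B(\xi),\dR w)\geq c\ell$, the matrix with these two columns has least singular value at least $c\ell^3$. This dominates the error. Hence $(s_1,s_2)\mapsto X_{\ell'}$ multiplies distances by at least $c\ell^3$, and so does $(s_1,s_2)\mapsto X_\ell$.

Now fix $\ell$. For each $s_0$, the set of $(s_1,s_2)$ with $|X_\ell-y|\leq\rho$ has diameter at most $C\rho$. The two-sided bound on the density of the jump times gives both estimates.
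\end{proof}

\subsection{A point that is visited only once}

\begin{prop}[Isolated points]\label{prop:isol}
There is $C_1$, depending only on $L$, such that the following holds on the event of Proposition~\ref{prop:two}, for integers $T\geq C$ and $\tau=C\log T$. For each $(x,i)\in M\times E$ there are a set $\mathcal S$ of signals on $[0,T]$ and a map $t^*:\mathcal S\to\ell\dN\cap[\ell,\tau-\ell]$ such that, for all admissible rates and all $\rho\in(0,1]$:
\begin{enumerate}[label={\bfseries(\alph*)}]
\item $\dP_{x,i}[\mathcal S]\geq1-1/(2T)$;
\item $\dP_{x,i}[\mathcal S,\ \dist(X_{t^*},\gamma([0,T]))\leq\rho]\leq T^{C_1}\rho$ for every $K$-Lipschitz curve $\gamma$;
\item $\dP_{x,i}[\mathcal S,\ \exists s\in[0,T]:\ |s-t^*|\geq\ell,\ |X_s-X_{t^*}|\leq\rho]\leq T^{C_1}\rho$.
\end{enumerate}
\end{prop}
\begin{proof}
Call the interval $[(q-1)\ell,q\ell]$ \emph{successful}, and denote this event by $A_q$, if the signal on it belongs to the set that Proposition~\ref{prop:two} attaches to the state at time $(q-1)\ell$. Given the past, this has probability at least $p$. Let $\mathcal S$ be the event that every subinterval of $[0,T]$ of length $\tau$ contains two consecutive successful intervals. Its complement has probability at most $(T/\ell+1)(1-p^2)^{\tau/(2\ell)-2}$, which gives (a). Let $t^*=q\ell$, where $q$ is the first index for which $A_q\cap A_{q+1}$ occurs.

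A $K$-Lipschitz curve is covered by $CT/\rho$ balls of radius $\rho$. If it is known at time $(q-1)\ell$, Proposition~\ref{prop:two} gives
\[
\dP\big[A_q,\ \dist(X_{q\ell},\gamma)\leq\rho\mid\cF_{(q-1)\ell}\big]\leq CT\rho.
\]
Summing over $q$ proves (b). It also proves the part of (c) that concerns $s\leq t^*-\ell$.

Let now $t^*=q\ell$ and $s\geq t^*+\ell$. On $\mathcal S$ there is $q'>q$ such that $A_{q'}$ occurs and $0\leq s-q'\ell\leq\tau$. The point $y=X_{q\ell}$ is known at time $(q'-1)\ell$. For a fixed signal $\omega$ on $[0,\tau]$, consider the set
\[
\{x'\in M:\ |\Phi^\omega_t(x')-y|\leq\rho\text{ for some }t\leq\tau\}.
\]
It is covered by $C\tau/\rho$ balls of radius $C\rho e^{K\tau}$. Indeed, we may restrict $t$ to a grid of mesh $\rho$, and $\Phi^\omega_t$ shrinks distances in $M$ by a factor at least $e^{-K\tau}$. The probability that $A_{q'}$ occurs and that $X_{q'\ell}$ lies in this set is thus at most $C\tau e^{2K\tau}\rho$. By \eqref{eq:dom}, the conditional law of the signal after time $q'\ell$ is dominated by $\mm_\tau$, whatever the state at that time. Integrating over $\omega$ costs a factor $2e^{L\tau}$. Since $\tau=C\log T$, summing over $q$ and $q'$ proves (c).
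\end{proof}

\section{Volume growth --- proof of Theorem~\ref{th:growth}}\label{sec:proof}

Since $\Delta(J_T,H)\leq2KT$, we may assume that $T$ is larger than any given constant depending on $L$. Set
\[
m=\lceil(T/u)^3\rceil,\qquad\rho=\frac1{2m^2T^{C_1+1}}.
\]
Let $n$ be the least integer with $2^n\geq m/\rho$, so that $n\leq C\log m$. Let $h$ be the largest number at most $\rho\sqrt u\,e^{-C_2T}$ with $\ell/h\in\dN$, where $C_2$ is a large constant. Then $\log(1/h)\leq Cm^{1/3}$. None of these parameters depends on $d$.

Let $\nu'$ be the restriction of $\nu$ to $[4^n,4^{n+1})$, and $g'$ the corresponding component of $g$. Write $\kappa_{\nu'}=\eta^2\psi$ with $\psi(0)=1$. By (iii),
\begin{equation}\label{eq:psi}
4^ne^{-n^2}/L\leq\eta^2\leq L,\qquad e^{-2\cdot4^n|z|^2}\leq\psi(z)\leq e^{-4^n|z|^2/2}.
\end{equation}
Apply Lemma~\ref{lem:bounds} to the field $x\mapsto2^n\eta^{-1}g'(2^{-n}x)$. It shows that the event
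\[
\Omega_1=\Omega_0\cap\Big\{\sup_{M'}\|Dg'\|\leq C\eta\sqrt n\Big\}
\]
has probability at least $1-2e^{-d}$.

\subsection{Many signals cannot fail together}

\begin{defi}[Separated signals]
A \emph{marked signal} is a pair $(\omega,t)$, where $\omega$ is a signal on $[0,T]$ and $t\in\ell\dN\cap[\ell,\tau-\ell]$. The marked signals $(\omega_j,t_j)_{j\leq m}$ are \emph{separated at $x$} if
\[
|\Phi^{\omega_j}_{t_j}(x)-\Phi^{\omega_l}_s(x)|>\rho
\]
for all $j,l\leq m$ and $s\in[0,T]$ such that $l\neq j$ or $|s-t_j|\geq\ell$.
\end{defi}

\begin{prop}[Simultaneous failures]\label{prop:key}
There is $C_3$, depending only on $L$, such that the following holds with $\Delta_0=C_3\sqrt T\log^2m$, for $d$ large and $k\geq ud$. Fix $m$ marked signals. Consider the event that $\Omega_1$ occurs and that there exist $x\in M$ and $H$ of dimension $k$ such that the signals are separated at $x$ and
\[
\Delta(D\Phi^{\omega_j}_T(x),H)>\Delta_0\qquad\text{for all }j\leq m.
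\]
This event has probability at most $e^{-kd}$.
\end{prop}

\begin{proof}
Let $r=\lceil k/\sqrt T\rceil$. For $d$ large, $2r<k$ and $r/k\leq2/\sqrt T$.

\emph{Step 1: discretization.} Take an $h$-net of $M$ and an $h$-net, for the operator norm, of the orthonormal $k$-frames. There are at most $(C/h)^{2kd}$ pairs $(\tilde x,\tilde W)$. Fix one, and let $\tilde H$ be the span of $\tilde W$. Let $\mathcal B$ be the event of the proposition, with $x$ and a frame of $H$ required to be within $h$ of $\tilde x$ and $\tilde W$. We will show that $\dP[\mathcal B]\leq e^{-mr^2}$. This is enough, because
\[
mr^2\geq(mu/T)\,kd\geq m^{2/3}kd\geq(2\log(C/h)+1)\,kd.
\]

Let $z_1,\dots,z_m$ be the polygons of the signals issued from $\tilde x$, with $\cG$ and $P$ as in Section~\ref{sec:polygon}. Put $y_j=z_j(t_j)$. On $\mathcal B$, by \eqref{eq:poly}, the steps of the polygons have length at most $Kh$, and
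\[
|y_j-z_l(s)|\geq\rho/2\qquad\text{if }l\neq j\text{ or }|s-t_j|\geq\ell.
\]
These two properties are $\cG$-measurable. We condition on $\cG$ and assume that they hold. By \eqref{eq:psi}, $\psi(y_j-z_l(s))\leq\zeta:=e^{-m^2/8}$ for the same indices.

\emph{Step 2: one independent matrix for each signal.} The matrix $\Psi=(\psi(y_j-y_l))_{j,l}$ satisfies $\|\Psi-I\|\leq m\zeta$. Define
\[
Z_j=\eta^{-1}\sum_l(\Psi^{-1/2})_{jl}\,Dg'(y_l)P.
\]
By Lemma~\ref{lem:cond}, the $Z_j$ are independent, and each is distributed as a Ginibre matrix multiplied on the right by $P$. Gaussian regression gives, at each vertex $z$,
\[
Dg(z)P=\Gamma^0(z)+\sum_l\gamma_l(z)Z_l,\qquad\gamma_l(z)=\eta\sum_{l'}(\Psi^{-1/2})_{ll'}\,\psi(z-y_{l'}),
\]
where the family $\Gamma^0$ is independent of $(Z_l)_l$. Set
\[
c_j(s)=\eta\,\psi(z_j(s)-y_j)\,\mathbf 1_{|s-t_j|<\ell},\qquad A_j(s)=DG^{\omega_j(s)}(z_j(s))+\Gamma^0(z_j(s))+c_j(s)Z_j.
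\]
We have $|\gamma_l(z_j(s))-\mathbf 1_{l=j}c_j(s)|\leq Cm^2\zeta$. On $\mathcal B$ we also have $\|Z_l\|\leq Cm\sqrt n$, and so
\[
\big\|A_j(s)-DG^{\omega_j(s)}(z_j(s))-Dg(z_j(s))P\big\|\leq Cm^4\sqrt n\,\zeta\leq h.
\]
Let $N_j$ be the propagator of $A_j$ on $[0,T]$. By \eqref{eq:lip}, \eqref{eq:poly} and the choice of $C_2$, the event $\mathcal B$ is contained in each of the events
\[
\mathcal B_j=\Big\{\sup_s\|A_j(s)\|\leq K+1,\ \ \Delta(N_j,\tilde H)>\Delta_0-1\Big\}.
\]
Now condition also on $\Gamma^0$. Then $\mathcal B_j$ depends only on $Z_j$, so these $m$ events are independent. It remains to show that each has probability at most $e^{-r^2}$. We drop the index $j$, and call a value of $Z$ \emph{allowed} if $\sup_s\|A(s)\|\leq K+1$.

\emph{Step 3: a failure forces a degeneracy of corank $r$.} Write $N=N^+S(Z)N^-$, where the factors correspond to the intervals $[t+\ell,T]$, $[t-\ell,t+\ell]$ and $[0,t-\ell]$. Only $S=S(Z)$ is random. Let $U$ be an orthonormal frame of the first $k$ right singular vectors of $N^+$. Let $W$ be an orthonormal frame of $H^-=N^-\tilde H$. Let $\theta\in(0,1)$, and let $Z$ be allowed.

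Suppose that $s_{k-2r}(U^\top SW)>\theta$. We have $|N^+w|\geq|DU^\top w|$ for all $w$, where $D$ is the diagonal matrix of the first $k$ singular values of $N^+$. The min-max principle then gives
\[
s_l(N^+SW)\geq\theta\,s_{l+2r}(N^+)\qquad\text{for }l\leq k-2r.
\]
All singular values of $N^+$ and $N^+S$ lie between $e^{-(K+1)T}$ and $e^{(K+1)T}$, and $t+\ell\leq\tau$. Therefore
\begin{equation}\label{eq:loss}
\Delta(N,\tilde H)\leq\log(1/\theta)+4(K+1)T\,\frac rk+2(K+1)\tau\leq\log(1/\theta)+C\sqrt T.
\end{equation}

Suppose instead that $s_{k-2r}(U^\top SW)\leq\theta$. Then $U^\top S$ has norm at most $\theta$ on a subspace of $H^-$ of dimension $2r$. For $d$ large, $P$ has corank at most $r$. So the same bound holds on an $r$-dimensional subspace of $H^-\cap\operatorname{ran}P$. By Szarek's estimate \cite{Sz}, the $r$-dimensional subspaces of a space of dimension at most $k$ admit a $\theta$-net, for the operator norm of the projections, with at most $(C/\theta)^{r(k-r)}$ elements. Since $\|S\|\leq3/2$, some element of this net has an orthonormal frame $W'$ such that
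\begin{equation}\label{eq:degen}
PW'=W',\qquad\|U^\top S(Z)W'\|\leq3\theta.
\end{equation}

\emph{Step 4: this degeneracy is unlikely.} Let $\bar c=\int c(s)\,ds$. During the time $2^{-n}/K<\ell$ that follows $t$, the polygon stays within $2^{-n}$ of $y$. By \eqref{eq:psi},
\[
\bar c\geq\eta\,e^{-2}\,2^{-n}/K\geq e^{-n^2}/C.
\]
For allowed $Z$ and $Z'$, with propagators $S_Z$ and $S_{Z'}$, Duhamel's formula reads
\[
S(Z)-S(Z')=\int_{t-\ell}^{t+\ell}c(s)\,S_Z(t+\ell,s)\,(Z-Z')\,S_{Z'}(s,t-\ell)\,ds.
\]
Since $c\geq0$ and $e^{2\ell(K+1)}\leq3/2$, it follows that
\begin{equation}\label{eq:bilip}
\|S(Z)-S(Z')-\bar c\,(Z-Z')\|_{\HS}\leq\tfrac12\bar c\,\|Z-Z'\|_{\HS}.
\end{equation}
Fix $W'$ in the net. The $k\times r$ matrix $\Xi=U^\top ZW'$ has independent $\mathcal N(0,1/d)$ entries, and it is independent of $Z-U\Xi W'^\top$. Fix the latter. By \eqref{eq:bilip}, the set of $\Xi$ for which $Z$ is allowed and \eqref{eq:degen} holds has Hilbert--Schmidt diameter at most $12\theta\sqrt r/\bar c$. The density of $\Xi$ is at most $(d/2\pi)^{kr/2}$, and a ball of radius $a$ in dimension $kr$ has volume at most $(Ca/\sqrt{kr})^{kr}$. This set therefore has probability at most $(C\theta/(\bar c\sqrt u))^{kr}$. Summing over the net, the second case of Step 3 has probability at most
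\[
\Big(\frac C\theta\Big)^{r(k-r)}\Big(\frac{C\theta}{\bar c\sqrt u}\Big)^{kr}\leq\theta^{r^2}\Big(\frac{C_4e^{n^2}}{\sqrt u}\Big)^{kr},
\]
with $C_4\geq1$. Choose $\theta$ by $\log(1/\theta)=1+\sqrt T\log(C_4e^{n^2}/\sqrt u)$. Since $k/r\leq\sqrt T$, the last bound is at most $e^{-r^2}$. Moreover $\log(1/\theta)\leq C\sqrt T\log^2m$. If $C_3$ is large, \eqref{eq:loss} shows that the first case of Step 3 cannot occur on $\mathcal B_j$. Hence $\mathcal B_j$ has probability at most $e^{-r^2}$.
\end{proof}

\subsection{From fixed signals to random ones}

For $k\geq ud$, let $I_k(g)$ be the measure of the set of $m$-tuples of marked signals for which the event of Proposition~\ref{prop:key} occurs. Here each signal is weighted by $\mm_T$ and each mark by the counting measure. By Fubini's theorem,
\[
\dE[I_k]\leq(2e^{LT}T/\ell)^m\,e^{-kd}.
\]
Thus, with high probability, $\Omega_1$ and the event of Proposition~\ref{prop:two} occur, and $I_k<T^{-m}/2$ for all $k\geq ud$. Fix such a field $g$.

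Suppose that $\dP_{x,i}[\Delta(J_T,H)>\Delta_0]>2/T$ for some admissible rates, some $(x,i)\in M\times E$ and some $H$ of dimension $k\geq ud$. Let $\mathcal S'$ be the set of signals in $\mathcal S$ for which $\Delta(J_T,H)>\Delta_0$ and the return described in Proposition~\ref{prop:isol}(c) does not occur. By parts (a) and (c) of that proposition, $\dP_{x,i}[\mathcal S']\geq1/T$.

Draw $m$ independent signals from $\dP_{x,i}[\,\cdot\mid\mathcal S']$ and mark each at its time $t^*$. Let $j\neq l$. By Proposition~\ref{prop:isol}(b), the $j$-th marked point is within $\rho$ of the $l$-th trajectory with probability at most $T^{C_1+1}\rho=1/(2m^2)$. So the $m$ marked signals are separated at $x$ with probability at least $1/2$. By \eqref{eq:dom}, this gives $I_k\geq T^{-m}/2$, a contradiction. Since $\log m\leq4\log(T/u)$, Theorem~\ref{th:growth} is proved. \qed

{\footnotesize
\begin{thebibliography}{99}
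\bibitem{AT} R.~J. Adler and J.~E. Taylor, \emph{Random fields and geometry}, Springer, 2007.
\bibitem{AMM} A.~Agazzi, J.~C. Mattingly and O.~Melikechi, \emph{Random splitting of fluid models: positive Lyapunov exponents}, arXiv:2210.02958.
\bibitem{AFGQ} J.~Atnip, G.~Froyland, C.~Gonz\'alez-Tokman and A.~Quas, \emph{Universal gap growth for Lyapunov exponents of perturbed matrix products}, arXiv:2312.03181.
\bibitem{BH} Y.~Bakhtin and T.~Hurth, \emph{Invariant densities for dynamical systems with random switching}, Nonlinearity 25 (2012).
\bibitem{BDQ} S.~Bednarski, J.~DeWitt and A.~Quas, \emph{Effective gaps between singular values of non-stationary matrix products subject to non-degenerate noise}, arXiv:2507.04058.
\bibitem{BBP} J.~Bedrossian, A.~Blumenthal and S.~Punshon-Smith, \emph{A regularity method for lower bounds on the Lyapunov exponent for stochastic differential equations}, Invent. Math. 227 (2022).
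\bibitem{BG} G.~Ben Arous and A.~Guionnet, \emph{Large deviations for Langevin spin glass dynamics}, Probab. Theory Related Fields 102 (1995).
\bibitem{BLMZq} M.~Bena\"im, S.~Le Borgne, F.~Malrieu and P.-A. Zitt, \emph{Quantitative ergodicity for some switched dynamical systems}, Electron. Commun. Probab. 17 (2012).
\bibitem{BLMZ} M.~Bena\"im, S.~Le Borgne, F.~Malrieu and P.-A. Zitt, \emph{Qualitative properties of certain piecewise deterministic Markov processes}, Ann. Inst. Henri Poincar\'e Probab. Stat. 51 (2015); arXiv:1204.4143.
\bibitem{BS} P.~Biane and R.~Speicher, \emph{Stochastic calculus with respect to free Brownian motion and analysis on Wigner space}, Probab. Theory Related Fields 112 (1998).
\bibitem{BXY} A.~Blumenthal, J.~Xue and L.-S. Young, \emph{Lyapunov exponents for random perturbations of some area-preserving maps including the standard map}, Ann. of Math. 185 (2017).
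\bibitem{Bol} E.~Bolthausen, \emph{An iterative construction of solutions of the TAP equations for the Sherrington--Kirkpatrick model}, Comm. Math. Phys. 325 (2014).
\bibitem{CT} T.~Cass and W.~F. Turner, \emph{Free probability, path developments and signature kernels as universal scaling limits}, preprint, 2024.
\bibitem{Clark} D.~G. Clark, \emph{Lyapunov spectrum of random neural networks}, arXiv:2610.12426.
\bibitem{CH} B.~Cloez and M.~Hairer, \emph{Exponential ergodicity for Markov processes with random switching}, Bernoulli 21 (2015).
\bibitem{Davis} M.~H.~A. Davis, \emph{Piecewise-deterministic Markov processes: a general class of non-diffusion stochastic models}, J. Roy. Statist. Soc. Ser. B 46 (1984).
\bibitem{EWA} R.~Engelken, F.~Wolf and L.~F. Abbott, \emph{Lyapunov spectra of chaotic recurrent neural networks}, Phys. Rev. Research 5 (2023).
\bibitem{FK} Y.~V. Fyodorov and B.~A. Khoruzhenko, \emph{Nonlinear analogue of the May--Wigner instability transition}, Proc. Natl. Acad. Sci. USA 113 (2016).
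\bibitem{HP} F.~Hiai and D.~Petz, \emph{The semicircle law, free random variables and entropy}, Amer. Math. Soc., 2000.
\bibitem{KH} V.~Kaloshin and B.~Hunt, \emph{Stretched exponential estimates on growth of the number of periodic points for prevalent diffeomorphisms I}, Ann. of Math. 165 (2007).
\bibitem{LY} F.~Ledrappier and L.-S. Young, \emph{Stability of Lyapunov exponents}, Ergodic Theory Dynam. Systems 11 (1991).
\bibitem{May} R.~M. May, \emph{Will a large complex system be stable?}, Nature 238 (1972).
\bibitem{Ruelle} D.~Ruelle, \emph{Large volume limit of the distribution of characteristic exponents in turbulence}, Comm. Math. Phys. 87 (1982).
\bibitem{SCS} H.~Sompolinsky, A.~Crisanti and H.-J. Sommers, \emph{Chaos in random neural networks}, Phys. Rev. Lett. 61 (1988).
\bibitem{Sz} S.~J. Szarek, \emph{Nets of Grassmann manifold and orthogonal group}, Proceedings of the Research Workshop on Banach Space Theory, Univ. of Iowa, 1982.
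\bibitem{Voi} D.~Voiculescu, \emph{Limit laws for random matrices and free products}, Invent. Math. 104 (1991).
\bibitem{WD} H.~A. Wang and W.~P. Dai, \emph{Full Lyapunov spectra of random neural networks, Part I: finite-time and asymptotic theory}, arXiv:2610.14922.
\bibitem{NS1} \emph{The Navier--Stokes equations are chaotic}, arXiv:2612.09214.
\bibitem{NS2} \emph{Strange attractors in 2D stochastic Navier--Stokes equations. Part II: positivity of the top Lyapunov exponent}, arXiv:2612.39534.
\end{thebibliography}
}

\end{document}
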